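\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage[small]{caption}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\SU}[1]{\mathrm{SU}(#1)}
\newcommand{\SO}[1]{\mathrm{SO}(#1)}
\newcommand{\Sp}[1]{\mathrm{Sp}(#1)}
\newcommand{\Spin}[1]{\mathrm{Spin}(#1)}
\newcommand{\rep}[1]{\mathbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\RUV}{R_{\mathrm{UV}}}
\newcommand{\RIR}{R_{\mathrm{IR}}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title{\sffamily\bfseries Chirality Changing RG Flows:\\ Classification and Obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
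Strong dynamics can alter the chiral matter content of a theory without breaking the symmetry under which that matter is chiral. We determine exactly which changes $s$-confinement can produce, for arbitrary representations of every compact simply connected symmetry group $G$. Two spectra are connected by such a flow if and only if their anomalies agree and their difference vanishes in a finite abelian group $T(G)$, which we determine for all $G$. When these conditions hold, we construct a renormalizable model of the flow with at most $4\,\mathrm{rank}\,G+1$ asymptotically free symplectic gauge factors. When they fail, no sequence of $s$-confinements, Seiberg dualities, mass terms and $G$-invariant Higgsings connects the spectra. In particular, these flows gap every anomaly-free representation of $\SU{N}$ if and only if $N\le5$, and they change the number of $E_6$ generations precisely by the multiples of $3024$.
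\end{abstract}

\newpage
\tableofcontents

\section{Introduction}\label{sec:intro}

A chiral symmetry forbids fermion mass terms, but it does not fix the spectrum of massless fermions. In a gauge theory that confines without breaking the symmetry, the composites have the anomalies of their constituents and usually belong to other representations. Supersymmetry gives controlled examples, the $s$-confining theories \cite{Seiberg1,IP}, which were classified for simple gauge groups in \cite{CSS}. They were first used to produce composite Standard Model generations \cite{Strassler,NS}. Razamat and Tong later paired the composites with elementary spectators and obtained chiral theories with a symmetric mass gap \cite{RT,Tong}, a phenomenon known as symmetric mass generation \cite{WY}. The same dynamics can change the number of generations in string compactifications \cite{GenFlow}.

Shirman, Shukla and Waterbury \cite{SSW} treated these effects as instances of one phenomenon, a chirality changing renormalization group (RG) flow. They analyzed the stability of the symmetric vacuum, and built new models by varying the spectators, varying the embedding of the chiral group $G$ in the flavor group, and combining two strong sectors. In this way they gapped the symmetric tensor of $\SU{N}$ and a few larger representations, and they indicated that the method should extend to arbitrary ones. These constructions start from a strong sector and read off the spectrum that it gaps. They leave open the inverse problem: given an ultraviolet (UV) and an infrared (IR) spectrum with the same anomalies, is there an $s$-confining model that flows from one to the other?

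Here we solve this problem for every compact simply connected $G$. For $\SU{3}$, $\SU{4}$ and $\SU{5}$ the answer is always yes, however large the representations. For most other groups there are additional conservation laws. They take values in a finite group $T(G)$, and they include congruences on the anomaly coefficients of order five and higher. For instance, the $\rep{20}$ of $\SU{6}$ has no anomaly but cannot be gapped by $s$-confinement, and $\rep{35}\oplus2\times\ov{\rep 7}$ of $\SU{7}$ can be gapped only in multiples of four. We show that these laws are the only restrictions by constructing a renormalizable model whenever they are satisfied. Our dynamical input consists of the standard IR descriptions of $s$-confining theories and Seiberg duality. The rest is derived by representation theory.

The closest earlier obstruction that we know of arose in a study of lattice fermion measures. Yuan \cite[Prop.~9.3]{Yuan} showed that real representations and restrictions of anomaly-free $\SU{n}$ multiplets generate $q$ copies of the $\rep{16}$ of $\Spin{10}$ exactly when $12$ divides $q$. The proof uses the quintic index, its product rule, and the antisymmetric tensor of $\SU{16}$. The number $12$ in our $\Spin{10}$ entry is therefore due to that work. By construction that obstruction is empty for $G=\SU{N}$. Ours is finer, and we prove it complete for all representations of all simply connected groups. Our main algebraic tool, the action of exterior powers on the representation ring modulo products, is borrowed from topological $K$-theory \cite{Bousfield,Davis,Fok}.

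Section~\ref{sec:generic} defines the flows and states the classification. In section~\ref{sec:Sp} we build the models from $\Sp{2N}$ dynamics. We compute $T(G)$ for $\SU{N}$ in section~\ref{sec:SU} and for the other simple groups in section~\ref{sec:other}. In section~\ref{sec:role} we prove that the remaining $s$-confining theories obey the same conservation laws, and examine what it takes to violate them. Section~\ref{sec:summary} contains a summary.

\section{Generic Construction}\label{sec:generic}

We consider $\mathcal N=1$ theories with a gauge group $H$ and a commuting chiral symmetry $G$. Throughout, $G$ is compact, connected and simply connected, of rank $r$. It has no $\mathrm{U}(1)$ factors, so mixed triangle anomalies with the simple factors of $H$ vanish. We treat $G$ as global; it may be weakly gauged when its own anomalies cancel.

The \emph{$G$-content} of a theory is the representation of $G$ on all its chiral superfields, with gauge multiplicities included. A representation admits a mass term of full rank when it has a nondegenerate invariant symmetric form. We call such a representation \emph{real}. Singlets and vector-like pairs $F\oplus\ov F$ are examples. As in \cite{RT,SSW}, real matter may be added freely, and we write
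\begin{equation}
R\simeq R'\qquad\text{if}\qquad R\oplus P\cong R'\oplus P'\quad\text{for some real }P,P'.
\end{equation}

We allow any product gauge group, any spectators and any invariant superpotential. A \emph{flow from $\RUV$ to $\RIR$} starts with a theory whose $G$-content is $\simeq\RUV$, ends with one whose $G$-content is $\simeq\RIR$, and consists of finitely many of the following steps.
\begin{enumerate}
\item Fields with a $G\times H$ invariant mass are integrated out or in.
\item A simple factor of $H$ whose matter content appears in the list of $s$-confining theories \cite{CSS} is replaced by its composites. The other gauge factors act as part of its flavor group.
\item An SU, SO or Sp factor with fundamental matter is replaced by its Seiberg dual \cite{Seiberg2,IS,IP}.\footnote{We include the limiting case in which $\SO{N}$ with $N-4$ vectors is replaced by its mesons. References \cite{Tong} and \cite{SSW} disagree on whether this vacuum survives the coupling to spectators. Our results hold in either case.}
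\item $H$ is broken to a subgroup by $G$-invariant vacuum expectation values (VEVs).
\end{enumerate}
This covers the $s$-confining models of \cite{RT,GenFlow,SSW}, as well as cascades in which composites confine again. A representation is \emph{gapped} if it flows to $\RIR=0$.

Let $\cR(G)$ be the ring of integer combinations of representations, and $O\subset\cR(G)$ the additive subgroup generated by the real ones. Then $R\simeq R'$ means $R-R'\in O$, and in particular $\ov F\simeq-F$. For a representation $F$ of dimension $n$, possibly reducible, set
\begin{equation}\label{eq:rho}
\rho(F)=\wedge^2F-(n-4)F .
\end{equation}
We define the group of \emph{chirality classes} by
\begin{equation}\label{eq:C}
C(G)=\cR(G)\big/\big(O+\text{integer span of all }\rho(F)\big),
\end{equation}
and denote the class of $R$ by $[R]$. Restriction along a homomorphism $G'\to G$ preserves reality and commutes with $\rho$, so it induces a map $C(G)\to C(G')$.

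The anomalies of a spectrum are the cubic anomaly of each $\SU{N\ge3}$ factor and the Witten anomaly \cite{Witten} of each symplectic factor, including $\SU{2}=\Sp{2}$. The latter is the Dynkin index $\mu$ modulo two, where $\mu=1$ for the defining representation. Both vanish on real representations. They also vanish on $\rho(F)$, because $\wedge^2F$ has $n-4$ times the cubic anomaly of $F$ and $n-2$ times its index. The anomalies are thus functions on $C(G)$, and we let $T(G)\subset C(G)$ be the subgroup on which they vanish.

\medskip\noindent\textbf{Classification.} \emph{For any two representations $\RUV$ and $\RIR$ of $G$, the following are equivalent.}
\begin{itemize}
\item[(a)] \emph{There is a flow from $\RUV$ to $\RIR$.}
\item[(b)] \emph{$[\RUV]=[\RIR]$. That is, the anomalies match and the difference of the spectra is zero in $T(G)$.}
\item[(c)] \emph{There is a renormalizable model with $G$-content $\simeq\RUV$ and at most $4r+1$ gauge factors, each an $s$-confining $\Sp{2N}$ with $2N+4$ fundamentals, whose only massless fields in the IR are free fields in $\RIR$. For $\RIR=0$ it has a unique supersymmetric vacuum, which is gapped and $G$-symmetric.}
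\end{itemize}
\emph{The group $T(G)$ is finite. It is the direct sum, over the simple factors of $G$, of the groups in Table~\ref{tab:T}.}
\medskip

\begin{table}[ht]\centering
\begin{tabular}{lcc}\toprule
$G$ & anomaly & $T(G)$\\ \midrule
$\SU{3},\ \SU{4},\ \SU{5}$ & $\Z$ & $0$\\
$\SU{6}$ & $\Z$ & $\Z_2$\\
$\SU{7},\ \SU{8}$ & $\Z$ & $\Z_4$\\
$\SU{9}$ & $\Z$ & $\Z_{36}$\\
$\SU{N}$, $N\ge10$ & $\Z$ & nonzero; see (\ref{eq:TSU}), (\ref{eq:order})\\ \midrule
$\Sp{2N}$, $N\ge1$ & $\Z_2$ & $\Z_2^{\lceil N/2\rceil-1}$\\ \midrule
$\Spin{4l+2}$, $l\ge2$ & $0$ & $\Z_{4^l-4}$\\
$\Spin{N}$, $N\ge7$, $N\equiv0,\pm1 \bmod 8$ & $0$ & $0$\\
$\Spin{N}$, $N\ge11$, $N\equiv\pm3 \bmod 8$ & $0$ & $\Z_2$\\
$\Spin{N}$, $N\ge12$, $N\equiv4 \bmod 8$ & $0$ & $\Z_2^2$\\ \midrule
$E_6$ & $0$ & $\Z_{3024}$\\
$E_7$ & $0$ & $\Z_2^3$\\
$G_2,\ F_4,\ E_8$ & $0$ & $0$\\ \bottomrule
\end{tabular}
\caption{The quantities conserved by flows with a simple symmetry group $G$.}
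\label{tab:T}
\end{table}

The model in (c) uses only steps 1 and 2, so (c) implies (a). We prove that (b) implies (c) in section~\ref{sec:Sp}, and that (a) implies (b) in section~\ref{sec:necessity}. Since $T(G)$ is finite, the classification also shows that $|T(G)|$ copies of any anomaly-free representation can be gapped.

\section{Chirality flows and $\Sp{2N}$ dynamics}\label{sec:Sp}

\subsection{The basic mass gap model}\label{sec:basic}

Our building block is the model of \cite{RT}, with $G$ embedded in the flavor group through an arbitrary representation, as in \cite{SSW}. Let $F$ have even dimension $n\ge6$. The $\Sp{n-4}$ theory with $n$ fundamentals $Q$ has one-loop coefficient $n-3>0$, and it $s$-confines into mesons $\cA=QQ$ \cite{IP}. We let $G$ act on the flavor index through $F$ and add spectators $\ov A$, as in Table~\ref{tab:basic}.

\begin{table}[ht]\centering
\begin{tabular}{ccc}\toprule
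 & $\Sp{n-4}$ & $G$\\ \midrule
$Q$ & $\square$ & $F$\\
$\ov A$ & $\rep1$ & $\wedge^2\ov F$\\ \midrule
$\cA=QQ$ & $\rep1$ & $\wedge^2F$\\ \bottomrule
\end{tabular}
\caption{The sector associated with $F$. Elementary fields are listed first, followed by the composite.}
\label{tab:basic}
\end{table}

With the tree level coupling $y\,\ov AQQ$, the IR superpotential is
\begin{equation}\label{eq:WSp}
W=\frac{\Pf\cA}{\Lambda^{n-3}}+y\,\ov A\cA .
\end{equation}
The equation of motion of $\ov A$ gives $\cA=0$. The Pfaffian has degree $n/2\ge3$, so the equation of motion of $\cA$ then gives $\ov A=0$, and the mass matrix at the origin has full rank. The supersymmetric vacuum is therefore unique, gapped and $G$-symmetric. This agrees with the analysis at large $\ov A$ in \cite{SSW}, where gaugino condensation generates $W\propto(\Pf\ov A)^{2/(n-2)}$ and prevents a runaway.

The $G$-content of this sector in the UV is
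\begin{equation}\label{eq:content}
(n-4)F\oplus\wedge^2\ov F\simeq-\rho(F).
\end{equation}
The condition on $n$ costs nothing. Indeed $\rho(F\oplus\rep1)$ and $\rho(F)$ differ only by singlets, so any $F$ can be padded with singlets until its dimension is even and at least six.

\subsection{Linearizing the problem}\label{sec:linear}

There are infinitely many choices of $F$, but their combined effect is captured by one integer matrix. For $F$ and $F'$ of dimensions $n$ and $n'$, the decomposition of $\wedge^2(F\oplus F')$ gives
\begin{equation}\label{eq:polar}
\rho(F\oplus F')-\rho(F)-\rho(F')=(F-n)(F'-n')-nn' ,
\end{equation}
where an integer stands for that many singlets. Let $I\subset\cR(G)$ be the ideal of elements of dimension zero. It is spanned by the $F-n$, so (\ref{eq:polar}) shows that all of $I^2$ is zero in $C(G)$.

Because $G$ is simply connected, $\cR(G)$ is the polynomial ring on the representations $V_1,\dots,V_r$ attached to the nodes of the Dynkin diagram \cite{BtD}. Write $\partial F$ for the image of $F-\dim F$ in $I/I^2$. Then $I/I^2\cong\Z^r$ has the basis $e_i=\partial V_i$, and
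\begin{equation}\label{eq:leibniz}
\partial(F\otimes F')=n'\,\partial F+n\,\partial F' .
\end{equation}

We next divide by real representations and set $L(G)=(I/I^2)/\partial O$. Suppose that the $V_i$ include $c$ conjugate pairs of complex representations and $p$ pseudoreal ones. We claim that
\begin{equation}\label{eq:L}
L(G)=\Z^c\oplus\Z_2^p ,
\end{equation}
with one generator for each pair and one for each pseudoreal $V_i$.

To prove this, write $\ov{V_i}=V_{\bar\imath}$, and let $O_0$ be the span of all the $e_i+e_{\bar\imath}$ and of those $e_i$ for which $V_i$ is real. The claim says that $\partial O=O_0$, and the inclusion $O_0\subset\partial O$ is clear. A real representation is a sum of pairs $F\oplus\ov F$ and of real irreducibles. Conjugation acts on $I/I^2$ by $e_i\mapsto e_{\bar\imath}$, so $\partial(F\oplus\ov F)\in O_0$.

For a real irreducible $U$ we use induction on its highest weight. Its Dynkin labels obey $m_i=m_{\bar\imath}$. The product $M=\bigotimes_iV_i^{\otimes m_i}$ has a nondegenerate invariant form, which is symmetric or antisymmetric according to whether the number of pseudoreal factors is even or odd. Since $U$ is self-conjugate and occurs once in $M$, the form is nondegenerate on $U$. It must then be symmetric. Hence $M$ is a product of blocks, each of which is a real $V_i$, a product $V_i\otimes V_{\bar\imath}$, or a product of two pseudoreal $V_i$. Pseudoreal representations have even dimension, so (\ref{eq:leibniz}) places the image of each block in $O_0$, and then also $\partial M\in O_0$. The orthogonal complement of $U$ in $M$ is real and has lower highest weights. By induction $\partial U\in O_0$, which proves (\ref{eq:L}).

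It remains to impose $\rho(F)=0$. The Adams operation $\psi^k$ is the ring endomorphism of $\cR(G)$ that replaces a character $\chi(g)$ by $\chi(g^k)$. It preserves $I$ and so acts on $I/I^2$. From $2\wedge^2F=F^2-\psi^2F$ and (\ref{eq:leibniz}) we obtain
\begin{equation}\label{eq:D}
\partial\rho(F)=D\,\partial F,\qquad D=4-\tfrac12\psi^2 .
\end{equation}
The dimension of $F$ has dropped out. Equation (\ref{eq:D}) shows that $D$ is an integer matrix. It preserves $\partial O$, since $\wedge^2F$ is real for real $F$. We conclude that
\begin{equation}\label{eq:coker}
C(G)=L(G)/DL(G).
\end{equation}

In particular $C(G)$ is generated by the $[V_i]$. For a product group, each $V_i$ is charged under one factor and restricts to singlets of the others. Restriction to the factors therefore gives an isomorphism
\begin{equation}\label{eq:product}
C(G_1\times G_2)=C(G_1)\oplus C(G_2).
\end{equation}

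\subsection{A model for every allowed flow}\label{sec:model}

We now show that (b) implies (c). Let $\Delta=\RIR-\RUV$ and suppose that $[\Delta]=0$. By (\ref{eq:coker}) there are integers $c_i$ with $\partial\Delta=D\sum_ic_ie_i$ in $L(G)$. Let $F_0$ contain $c_i$ copies of $V_i$ for each positive $c_i$, and $|c_i|$ copies of $\ov{V_i}$ for each negative one. Then $\Delta-\rho(F_0)\in O+I^2$.

The ideal $I$ is generated by the $r$ elements $V_i-\dim V_i$, and every element of $I$ is a difference of two representations of equal dimension. Hence
\begin{equation}
\Delta\simeq\rho(F_0)+\sum_{i=1}^r(V_i-\dim V_i)(B_i-B_i'),\qquad \dim B_i=\dim B_i' ,
\end{equation}
for some representations $B_i$ and $B_i'$. Applying (\ref{eq:polar}) twice to each term, and using $-\rho(F)\simeq\rho(\ov F)$, we find
\begin{equation}\label{eq:decomp}
\Delta\simeq\rho(F_0)+\sum_{i=1}^r\Big(\rho(V_i\oplus B_i)+\rho(\ov{B_i})+\rho(\ov{V_i}\oplus\ov{B_i'})+\rho(B_i')\Big).
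\end{equation}

Call the $4r+1$ representations on the right $F_a$, and pad them with singlets as needed. Take one sector of Table~\ref{tab:basic} for each $F_a$, together with free chiral superfields in $\RIR$:
\begin{equation}
H=\prod_a\Sp{\dim F_a-4},\qquad W_{\rm tree}=\sum_ay_a\,\ov A_aQ_aQ_a .
\end{equation}
By (\ref{eq:content}) and (\ref{eq:decomp}), the $G$-content of this theory is $\simeq\RIR-\Delta=\RUV$. After adding some massive real fields if necessary, it is exactly $\RUV$ plus a real representation. The sectors do not interact, and each has the unique gapped vacuum of section~\ref{sec:basic}. Only $\RIR$ stays massless, which proves (c).

The sizes of the gauge factors grow with the representations, but their number is bounded in terms of $G$ alone. The procedure is constructive: it requires only writing $\Delta$ as a polynomial in the $V_i$ and solving linear equations over the integers.

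\subsection{Examples}

Let $V$ be the defining representation of $\SU{N}$. Then
\begin{equation}\label{eq:sym}
\Sym^2V-(N+4)V=\rho(V\oplus V)-3\rho(V).
\end{equation}
A symmetric tensor with $N+4$ antifundamentals is thus gapped by four symplectic sectors with cubic couplings. The model of \cite{SSW} for this spectrum couples spectators to baryons, and is non-renormalizable for $N\ge4$.

Two examples with larger representations are
\begin{align}
\SU{3}:&\quad \rep{10}+27\times\ov{\rep3}\simeq\rho(\rep3\oplus\rep6)-\rho(\rep6)+3\rho(\rep3\oplus\rep3),\\
\Spin{10}:&\quad \rep{144}+\rep{16}\simeq\rho(\rep{16}\oplus\rep{10})-2\rho(\rep{16}).
\end{align}
The first follows from (\ref{eq:polar}), (\ref{eq:sym}), $\rep3\otimes\rep6=\rep{10}\oplus\rep8$ and $\rho(\rep3)\simeq0$. It is realized with $H=\Sp{6}\times\SU{2}^4$. The second follows from $\rep{10}\otimes\rep{16}=\rep{144}\oplus\ov{\rep{16}}$, which fixes our convention for the $\rep{144}$, and from the reality of $\wedge^2\rep{16}=\rep{120}$. It is realized with $H=\Sp{22}\times\Sp{12}^2$.

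\section{Chirality flows and $\SU{N}$ symmetry}\label{sec:SU}

\subsection{Higher anomaly coefficients}\label{sec:higher}

The matrix $D$ can be diagonalized for any $G$. Let $p_1,\dots,p_r$ be homogeneous generators of the Weyl invariant polynomials on the Cartan subalgebra, with degrees $d_1,\dots,d_r$. Expand the character of $F$ as
\begin{equation}\label{eq:indices}
\tr_Fe^X=\dim F+\sum_jA_{d_j}(F)\,\frac{p_j(X)}{d_j!}+\text{terms at least quadratic in the }p_j .
\end{equation}
The $A_{d_j}$ are the generalized indices, or higher anomaly coefficients \cite{vRSV}. They obey the product rule (\ref{eq:leibniz}), so they are linear functions on $I/I^2$.

The characters of the $V_i$ and the $p_j$ are two systems of local coordinates at the identity on the quotient of the complexified maximal torus by the Weyl group. The Jacobian between them is invertible, so the $A_{d_j}$ are linear coordinates on $(I/I^2)\otimes\mathbb C$. Conjugation sends $X\to-X$, and $\psi^k$ sends $X\to kX$. It follows that the coefficients of odd degree are coordinates on $L(G)\otimes\mathbb C$, and that
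\begin{equation}\label{eq:eigen}
\psi^k:\ A_d\mapsto k^dA_d,\qquad D:\ A_d\mapsto(4-2^{d-1})A_d .
\end{equation}
The eigenvalue of $D$ vanishes only for $d=3$, which is 't Hooft matching of the cubic anomaly. For $d=5,7,9,\dots$ it equals $-12,-60,-252,\dots$. These coefficients can change along a flow, but only in steps, and this is the source of the congruences below.

\subsection{The matching conditions}

Take $G=\SU{N}$ with $N\ge3$ and $p_d=\tr_VX^d$, so that $A_3$ is the usual anomaly. Put $m=\lfloor(N-1)/2\rfloor$. The $V_i$ are the $\wedge^iV$, and those with $i\le m$ generate a summand $\Z^m$ of $L(G)$. For even $N$ there is also the self-conjugate $\wedge^{N/2}V$. It is real if $4$ divides $N$. If $N\equiv2\bmod4$ it is pseudoreal and generates a summand $\Z_2$, and we write $\epsilon(R)$ for the component of $\partial R$ in that summand.

The matrix $D$ does not mix the two summands. It annihilates the $\Z_2$, because $\rho(F)\in O$ for any pseudoreal $F$: here $\wedge^2F$ is real and $n-4$ is even. To see that it preserves $\Z^m$ we need $\epsilon(\wedge^2V_i)=0$ for $i\le m$. The central element $-1$ acts trivially on $\wedge^2V_i$. When this representation is written as a polynomial in the $V_j$, every monomial therefore has an even number of factors with odd $j$. Since $N/2$ is odd, the derivative with respect to $V_{N/2}$ leaves at least one such factor, whose dimension $\binom Nj$ is even. Thus $\epsilon(\wedge^2V_i)=0$.

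To describe $\Z^m$, apply $\partial$ to Newton's identity
$\sum_jt^j\wedge^jV=\exp\sum_k(-1)^{k-1}t^k\psi^kV/k$. The result is
\begin{equation}\label{eq:newton}
\sum_jt^j\,\partial(\wedge^jV)=(1+t)^N\sum_{k\ge1}(-1)^{k-1}t^ku_k,\qquad u_k=\tfrac1k\psi^k\partial V .
\end{equation}
The $u_k$ are thus related to the $\partial(\wedge^jV)$ by a triangular integer matrix with diagonal entries $\pm1$, and $u_1,\dots,u_m$ is a basis of $\Z^m$. In the coordinates $(A_3,A_5,\dots,A_{2m+1})$ this summand is the lattice
\begin{equation}
\cL=\bigoplus_{k=1}^m\Z\,u_k,\qquad u_k=(k^2,k^4,\dots,k^{2m}),
\end{equation}
and $D$ multiplies the $j$th coordinate by $4-4^j$.

We can now state condition (b) explicitly. The class of $\Delta=\RIR-\RUV$ vanishes if and only if there are integers $c_1,\dots,c_m$ such that
\begin{equation}\label{eq:criterion}
A_{2j+1}(\Delta)=(4^j-4)\sum_{k=1}^mc_k\,k^{2j},\qquad j=1,\dots,m,
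\end{equation}
and, when $N\equiv2\bmod4$, also $\epsilon(\Delta)=0$. If $\cL_0\subset\cL$ denotes the sublattice with $A_3=0$, then
\begin{equation}\label{eq:TSU}
T(\SU{N})=\begin{cases}\cL_0/D\cL\ \oplus\ \Z_2,&N\equiv2\bmod4,\\ \cL_0/D\cL,&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Counting the classes}

The index of $D\cL_0$ in $\cL_0$ is the absolute value of the determinant of $D$ on $\cL_0$, namely $\prod_{j=2}^m(4^j-4)$. The kernel of $D$ on $\cL$ is generated by $(\delta,0,\dots,0)$, where $\delta$ is the least positive integer for which this vector lies in $\cL$. Since $A_3$ maps $\cL$ onto $\Z$,
\begin{equation}
D\cL/D\cL_0\cong\cL/(\cL_0+\ker D)\cong\Z_\delta .
\end{equation}

To find $\delta$, consider the integer-valued polynomials
\begin{equation}\label{eq:h}
h_j(k)=\frac2{(2j)!}\prod_{i=0}^{j-1}(k^2-i^2)=\binom{k+j}{2j}+\binom{k+j-1}{2j}.
\end{equation}
For $j\le m$, replacing $k^{2i}$ by the $i$th coordinate turns $h_j$ into a linear form whose value on $u_k$ is $h_j(k)$. We have $h_j(k)=0$ for $1\le k<j$ and $h_j(j)=1$. A vector therefore lies in $\cL$ exactly when $h_1,\dots,h_m$ are all integers on it. The coefficient of $k^2$ in $h_j$ is, up to sign, the inverse of the integer $\frac12j^2\binom{2j}j$. Hence $\delta$ is the least common multiple of these integers, and
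\begin{equation}\label{eq:order}
|\cL_0/D\cL|=\frac{\prod_{j=2}^m(4^j-4)}{\operatorname{lcm}\big\{\tfrac12j^2\binom{2j}{j}:\ 1\le j\le m\big\}} .
\end{equation}
For $m=1,\dots,5$ this equals $1,1,4,36,7344$. In particular $T(\SU{N})=0$ for $N=3,4,5$, and any two spectra of these groups with equal anomalies are connected by a flow.

\subsection{Three-index antisymmetric matter}\label{sec:three}

The first obstruction appears at $N=6$, where $T=\Z_2$ is generated by $\wedge^3V=\rep{20}$. For $N\ge7$, consider the anomaly-free spectrum
\begin{equation}
R_3=\wedge^3V\ \oplus\ \tfrac12(N-3)(N-6)\,\ov V .
\end{equation}
Equation (\ref{eq:newton}) gives $\partial(\wedge^3V)=\binom N2u_1-Nu_2+u_3$. Using $Du_k=4u_k-u_{2k}$, we find
\begin{equation}
\partial R_3=u_3-9u_1+N\,Du_1\qquad\text{in }L(G).
\end{equation}

Now $k^6-k^4$ is divisible by $24$ for every integer $k$, so (\ref{eq:criterion}) implies that
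\begin{equation}\label{eq:1440}
A_7-5A_5\pmod{1440}
\end{equation}
depends only on the chirality class. On $R_3$ it equals $720-5\cdot72=360$. For every $N\ge7$, then, $q$ copies of $R_3$ have nonzero class unless $4$ divides $q$.

For $m=3$ and $m=4$, the relations $Du_1=0$ and $Du_2=0$ eliminate $u_2$ and $u_4$, so $\cL_0/D\cL$ is cyclic with generator $[R_3]$. By (\ref{eq:order}) its order is $4$ for $N=7,8$ and $36$ for $N=9,10$. These are the smallest numbers of copies of $R_3$ that can be gapped. This completes the $\SU{N}$ entries of Table~\ref{tab:T}.

\section{Chirality flows and other symmetry groups}\label{sec:other}

\subsection{$G=\Spin{4l+2}$}

The $V_i$ are real tensors and one conjugate pair of spinors, so $L(G)=\Z$ is generated by a spinor. The only generator $p_j$ of odd degree is the Pfaffian, of degree $2l+1$. By (\ref{eq:eigen}), $D$ is multiplication by $4-4^l$, and for $l\ge2$
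\begin{equation}
T(\Spin{4l+2})=C(\Spin{4l+2})=\Z_{4^l-4}.
\end{equation}
The class of any representation is its Pfaffian index modulo $4^l-4$, normalized to one on the spinor. For $\Spin{10}$ this is the quintic index used in \cite{Yuan}. We see that its value modulo $12$ is the only invariant, for spectra with arbitrary representations.

\subsection{$G=E_6$}\label{sec:E6}

The $V_i$ are the real $\rep{78}$ and $\rep{2925}$, the complex $\rep{27}$ and $\rep{351}=\wedge^2\rep{27}$, and the conjugates of the last two. Thus $L(E_6)=\Z^2$. The degrees $d_j$ are $2,5,6,8,9,12$, so $D$ has eigenvalues $-12$ and $-252$, and its cokernel has order $3024$. The relation $\rho(\rep{27})=0$ reads $[\rep{351}]=23\,[\rep{27}]$. The cokernel is therefore cyclic:
\begin{equation}
T(E_6)=C(E_6)=\Z_{3024},\qquad\text{generated by }[\rep{27}].
\end{equation}

Consider spectra made of ordinary generations and real matter. With unbroken $\SU{5}$ the number of generations can change by any amount, as in \cite{GenFlow}. With unbroken $\Spin{10}$ the possible changes are the multiples of $12$, and with unbroken $E_6$ they are the multiples of $3024$. In a unified model based on either of the last two groups, a flow from four generations to three thus requires the unified group to be broken.

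\subsection{Groups without complex representations}

For all the remaining simple groups $c=0$ and $L(G)=\Z_2^p$. We saw that $\rho(F)\in O$ for pseudoreal $F$, so $D=0$ and $C(G)=\Z_2^p$. It remains to count the pseudoreal $V_i$.

For $\Sp{2N}$ they are the traceless antisymmetric tensors of odd rank at most $N$, so $p=\lceil N/2\rceil$. The Witten anomaly is nonzero on the defining representation, and its kernel is $\Z_2^{p-1}$. For $\Spin{N}$ there is one pseudoreal spinor if $N\equiv\pm3\bmod8$, there are two if $N\equiv4\bmod8$, and there are none if $N\equiv0,\pm1\bmod8$. For $E_7$ they are the $\rep{56}$, $\rep{912}$ and $\rep{27664}$. All representations of $G_2$, $F_4$ and $E_8$ are real. This completes Table~\ref{tab:T}.

\section{The role of the strong sector}\label{sec:role}

The group $C(G)$ was defined using a single family of gauge theories. Other $s$-confining theories have baryons and further composites of high degree, which might seem to give new relations. We now show that they do not.

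\subsection{General $s$-confining sectors and Seiberg duality}\label{sec:necessity}

We check that each of the four steps of section~\ref{sec:generic} preserves the class of the $G$-content. Step 1 adds or removes a real representation. In step 4 the eaten fields are $G$-singlets, and any other fields that become massive are covered by step 1.

In steps 2 and 3, let $n_1,n_2,\dots$ be the multiplicities of the nontrivial irreducible representations of the gauge factor concerned. Since $G$ commutes with this factor and is semisimple, it acts through a homomorphism
\begin{equation}
G\to\widetilde G=\prod_i\SU{n_i}.
\end{equation}
The fields of this sector form representations of $\widetilde G$ both before and after the step. It is enough to prove that their classes agree in $C(\widetilde G)$, because we can then restrict to $G$. By (\ref{eq:product}) we may examine one $\SU{n}$ at a time.

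If $n\le5$, then $T(\SU{n})=0$, and the classes agree by matching of the cubic anomaly, or of the Witten anomaly for $n=2$. If $n\ge6$, we use
\begin{equation}\label{eq:twoindex}
[\ov V]=-[V],\qquad[\wedge^2V]=(n-4)[V],\qquad[\Sym^2V]=(n+4)[V],\qquad[\mathrm{adj}]=0,
\end{equation}
which follow from (\ref{eq:rho}) and (\ref{eq:sym}). Any $R$ made of tensors with at most two indices thus has class $A_3(R)\,[V]$. For such spectra anomaly matching again suffices. This settles step 3, where the quarks and dual quarks carry one flavor index and the mesons two.

For step 2 we use the classification of \cite{CSS}, which lists all $s$-confining theories with a simple gauge group and no tree level superpotential, together with their composites. Table~\ref{tab:list} shows every entry in which some multiplicity can reach six. Only tensors with at most two indices appear, and (\ref{eq:twoindex}) shows directly that the last two columns have equal classes. This proves that (a) implies (b) and completes the classification.

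\begin{table}[ht]\centering\small
\begin{tabular}{llccl}\toprule
gauge group & matter & $n$ & elementary & composite\\ \midrule
$\SU{N}$ & $(N+1)(\square+\ov\square)$ & $N+1$ & $NV$ & $(N+1)V+\ov V$\\
$\SU{N}$ & $\wedge^2\square+N\ov\square+4\square$ & $N$ & $NV$ & $\wedge^2V+4V$\\
$\SU{7}$ & $2\wedge^2\square+6\ov\square$ & $6$ & $7V$ & $2\wedge^2V+3V$\\
$\Sp{2N}$ & $(2N+4)\square$ & $2N+4$ & $2NV$ & $\wedge^2V$\\
$\Sp{2N}$ & $\wedge_0^2\square+6\square$ & $6$ & $2NV$ & $N\wedge^2V$\\
$\Spin{7}$ & $6\times\rep8$ & $6$ & $8V$ & $\Sym^2V+\wedge^2\ov V$\\
$\Spin{11}$ & $\rep{32}+6\times\rep{11}$ & $6$ & $11V$ & $\Sym^2V+\wedge^2V+V+2\ov V$\\
$\Spin{12}$ & $\rep{32}+7\times\rep{12}$ & $7$ & $12V$ & $\Sym^2V+\wedge^2V+2\ov V$\\ \bottomrule
\end{tabular}
\caption{The $s$-confining theories of \cite{CSS} with a flavor factor $\SU{n}$, $n\ge6$, and their spectra restricted to that factor. Singlets are omitted, $V$ is the flavor representation of the elementary fields, and $\wedge_0^2$ is the traceless antisymmetric tensor. The first row applies to either flavor factor.}
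\label{tab:list}
\end{table}

\subsection{Beyond the known sectors: an $E_6$ example}

Part of the obstruction does not depend on any list. Suppose that we allow an arbitrary sector to be replaced by any other set of fields, requiring only that $G$ act through a flavor group $\prod_i\SU{n_i}$ which is manifest on both sides and whose anomalies match. For $\Spin{10}$ the number of generations is still conserved modulo $12$, by the proposition of \cite{Yuan} quoted in the introduction. We now show that the class of an $E_6$ spectrum is still conserved modulo $252$.

The group $E_6$ acts trivially through any $\SU{2}$ factor. For $n\ge3$, equation (\ref{eq:newton}) shows that the $u_k$ span $L(\SU{n})$, so the anomaly-free elements are spanned by the $u_k-k^2u_1$. Along a representation $F$ of $E_6$ these restrict to $(\theta_k-k^2)\partial F$, where $\theta_k=\psi^k/k$. By (\ref{eq:eigen}) the $\theta_k$ are simultaneously diagonal on $L(E_6)\otimes\mathbb C$, with eigenvalues $k^4$ and $k^8$. Therefore
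\begin{equation}
\theta_k=k^4+\frac{k^8-k^4}{240}\,(\theta_2-16),
\end{equation}
where the fraction is an integer. On $C(E_6)$ we have $\theta_2=4$, so $\theta_k-k^2$ acts as multiplication by
\begin{equation}
k^4-k^2-\frac{k^8-k^4}{20}=-252\,\big(h_3(k)+4h_4(k)\big).
\end{equation}
This is a multiple of $252$ by (\ref{eq:h}), as claimed.

\subsection{Color-flavor locking}\label{sec:locking}

Step 4 requires $G$-invariant VEVs. One can also consider VEVs that preserve $G$ only in combination with gauge transformations, as in the weakly coupled gapped phases of \cite{Tong}. These change the chirality class only if the gauge charges themselves have a nonzero class.

Let $K$ be the simply connected cover of the semisimple part of $H$, and let $(c_G,c_K)\in C(G)\oplus C(K)$ be the class of the matter. The stabilizer of the VEV in $G\times H$ is compact and projects onto $G$. Its Lie algebra therefore splits into the unbroken gauge algebra and a commuting copy of the Lie algebra of $G$. The unbroken symmetry thus acts through $g\mapsto(g,\varphi(g))$ for a homomorphism $\varphi:G\to K$, and the unbroken gauge group gives a homomorphism $\iota:K'\to K$. The eaten and massive fields are real, so
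\begin{equation}\label{eq:locking}
(c_G,\,c_K)\ \longmapsto\ (c_G+\varphi^*c_K,\ \iota^*c_K).
\end{equation}

If $c_K=0$, this preserves both $c_G$ and the condition $c_K=0$. Steps 1--3 do the same. To see this, apply section~\ref{sec:necessity} to the product of $G$ with the spectator gauge factors, and note that a dual gauge factor has only anomaly-free fundamental matter, whose class is zero. Hence the classification remains valid with locking allowed, provided that $c_K=0$ in the UV.

This proviso holds whenever the gauge factors are classical groups and the matter consists of tensors with at most two indices under each of them. For unitary factors it follows from (\ref{eq:twoindex}) and anomaly cancellation. For orthogonal factors all tensors are real. For symplectic factors two-index tensors are real, and the Witten anomaly requires an even number of fundamentals. The obstruction therefore applies to all quiver gauge theories of this kind.

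When $c_K\ne0$, the class can indeed change. The following supersymmetric version of the locking mechanism of \cite{Tong} illustrates this. Let $R$ be an anomaly-free representation of $G=\SU{N}$, $N\ge3$, and take the fields of Table~\ref{tab:lock}, whose $G$-content is $\simeq R$.

\begin{table}[ht]\centering
\begin{tabular}{ccccccc}\toprule
 & $\Psi$ & $X$ & $Q$ & $\ov Q$ & $M$ & $S$\\ \midrule
$H=\SU{N}$ & $\rep1$ & $\ov R$ & $\ov\square$ & $\square$ & $\rep1$ & $\rep1$\\
$G=\SU{N}$ & $R$ & $\rep1$ & $\square$ & $\ov\square$ & $\square\otimes\ov\square$ & $\rep1$\\ \bottomrule
\end{tabular}
\caption{A color-flavor locked model with $c_G=[R]$ and $c_K=-[R]$.}
\label{tab:lock}
\end{table}

Let $\pi$ be the polynomial extension of $\ov R$ to $N\times N$ matrices, defined by its Young diagrams. Suppressing couplings and powers of the cutoff, we take
\begin{equation}
W=S(\det Q-v^N)+\tr(MQ\ov Q)+\Psi\cdot\pi(Q)X ,
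\end{equation}
with $H$ weakly coupled at the scale $v$. The equation of $S$ makes $Q$, and hence $\pi(Q)$, invertible. The other equations then set $\ov Q=M=X=\Psi=S=0$. The solutions form a single orbit of the complexified gauge group, represented by $Q=v\,\mathbf 1$. There $H$ is fully broken, a diagonal $G$ survives, and every field is massive or eaten.

For the $\rep{20}$ of $\SU{6}$ and the $\rep{35}\oplus2\times\ov{\rep7}$ of $\SU{7}$, the gauge group is asymptotically free, with one-loop coefficients $9$ and $8$. These spectra therefore have symmetric gapped phases, although no $s$-confining flow gaps them. Unlike an anomaly, $T(G)$ constrains only the mechanism that opens the gap.

\section{Summary}\label{sec:summary}

We have classified the chirality changing flows that $s$-confining dynamics can induce on any compact simply connected symmetry group. The complete invariant is the class of the spectrum in the cokernel of the integer matrix $D=4-\frac12\psi^2$ acting on $L(G)$. It consists of the familiar anomalies and the finite group $T(G)$ of Table~\ref{tab:T}. Every flow that conserves it has a renormalizable model with a bounded number of symplectic sectors and a stable symmetric vacuum. The other $s$-confining theories and Seiberg duality give no further flows. The expectation that the methods of \cite{RT,SSW} gap arbitrary anomaly-free representations is thus correct exactly when every simple factor of $G$ is $\SU{N}$ with $N\le5$, $\Sp{4}$, or a group with only real representations.

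We have not classified flows for symmetry groups with $\mathrm{U}(1)$ factors or disconnected components, although the obstructions apply to their semisimple parts. A semisimple group that is not simply connected can be treated through its cover, but the auxiliary fields may then be representations of the cover only. Our models also use a large amount of vector-like matter, which would drive a gauged $G$ quickly to a Landau pole. It would be useful to find the smallest model for a given flow, and to learn whether some confining theory with a tree level superpotential violates the conservation of $T(G)$.

\end{document}
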